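# Exponentially small condensate fraction of strongly coupled microwave-shielded polar molecules

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove bounds on the exact ground state of $N$ bosonic microwave-shielded polar molecules in three dimensions. For single-field shielding with dimensionless coupling $C$, the energy per molecule never falls below $-2.75C$, and large self-bound systems reach $-2.38C+O(\sqrt C)$. Our main result is that in an axial trap the condensate fraction obeys $f_c\le K(1/N+e^{-c\sqrt C})$, with constants independent of $N$ and $C$. In free space a stretched-exponential bound holds, so the large-$N$ condensate fraction vanishes faster than any power of $1/C$. Both bounds cover single and dual microwave shielding. The proof assumes neither a form for the wavefunction nor crystalline order, so it also limits any condensate carried by defects, edges, or a liquid component.

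*Introduction.*—Microwave shielding has led to Bose-Einstein condensates of polar molecules [1] and to self-bound molecular droplets [2]. Microwave-shielded polar molecules (MSPMs) interact through a dipolar tail and a $1/r^6$ core [3,4]. Because the core can be as large as the spacing between molecules, the survival of the condensate is a strong-coupling problem.

Jin, Deng, Yi, and Shi [5] treated this problem with a Jastrow ansatz and a cluster expansion, freezing the axial motion. They found no collapse, a self-bound and an expanding phase, and a condensate fraction as low as $0.55$ at $N=200$. Monte Carlo studies in three dimensions have found droplets [6], a low condensate fraction together with a high superfluid fraction [7], and a monolayer crystal at strong coupling [8]. Neural-network wavefunctions for $N\le40$ show that this crystal can keep a superfluid edge [9].

These results are numerical and concern finite $N$. Even a proof of crystalline order would leave the condensate undetermined. Penrose and Onsager argued that a perfect crystal has none [10], but Jastrow states can condense while describing a solid [11], and zero-point defects can make a solid superfluid [12]. We know of no earlier bound for MSPMs that drives $f_c$ to zero uniformly in $N$.

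In this Letter we prove such a bound for the three-dimensional Hamiltonian. It turns the partial depletion found in Ref. [5] into asymptotically complete depletion, at an exponential rate in the axially trapped geometry. We also prove stability for all $N$ and determine the strong-coupling binding energy to within 16%. The proofs are in the Supplemental Material.

*Formulation.*—Let $M$ be the molecular mass, and let $C_3$ and $C_6$ be the strengths of the tail and the core. As in Ref. [8], we measure lengths in $R_0=(C_6/|C_3|)^{1/3}$ and energies in $\hbar^2/(MR_0^2)$. With $C=M|C_3|/(\hbar^2R_0)$,

$$
H=-\frac12\sum_{i=1}^N\nabla_i^2+C\,\mathcal V(X),\qquad 
\mathcal V=\sum_i v(\mathbf r_i)+\sum_{i<j}U(\mathbf r_i-\mathbf r_j). \tag{1}
$$

Here $X=(\mathbf r_1,\dots,\mathbf r_N)$, and the trap is $v=\kappa_xx^2+\kappa_yy^2+\kappa_zz^2$ with $0\le\kappa_x,\kappa_y,\kappa_z\le1$.

Let $E_N$ be the bottom of the spectrum and $\Psi$ a normalized ground state. If some directions are untrapped, $\Psi$ denotes a self-bound internal ground state times an arbitrary center-of-mass wavefunction in those directions. The center of mass may thus be pinned as sharply as desired.

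Writing $Y=(\mathbf r_2,\dots,\mathbf r_N)$, the first-order correlation function is

$$
G_1(\mathbf r,\mathbf r')=N\int dY\,\Psi(\mathbf r,Y)\Psi^*(\mathbf r',Y). \tag{2}
$$

Its largest eigenvalue is $N_0$, and $f_c=N_0/N$ [10].

*Shielding potentials.*—A single circularly polarized field gives [3,5]

$$
U(\mathbf r)=\frac{3\cos^2\theta-1}{r^3}+\frac{\sin^2\theta\,(1+\cos^2\theta)}{r^6}. \tag{3}
$$

Our bounds on $f_c$ hold for the wider class

$$
U(\mathbf r)=\frac{D(\mathbf n)}{r^3}+\frac{S(\mathbf n)}{r^6},\qquad \mathbf n=\mathbf r/r, \tag{4}
$$

subject to three conditions:

- $D(\mathbf n)=\mathbf n\cdot\mathsf D\mathbf n$, where $\mathsf D\ne0$ is real, symmetric, and traceless.
- $S$ is smooth and even, and $S\ge s_0\sin^2\theta$ for some $s_0>0$.
- If $S(\hat{\mathbf z})=0$, then $D(\hat{\mathbf z})>0$.

This class contains Eq. (3). It also contains the dual-microwave potentials of Refs. [4,7] with $C_3\neq0$, whose core is positive in every direction. We fix a unit vector $\mathbf e$ with $D(\mathbf e)<0$. For Eq. (3) we take it in the $xy$ plane.

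*Stability and self-binding.*—The core in Eq. (3) vanishes along $z$, so stability results for dipoles with isotropic cores [13] do not apply directly.

**Theorem 1.** *For the potential (3), $E_N\ge-2.75\,CN$ for all $N$, all $C>0$, and all traps. For $v=0$ and $C\ge1$,*

$$
-2.75\,C\le\lim_{N\to\infty}\frac{E_N}{N}\le-2.38\,C+K\sqrt C, \tag{5}
$$

*where $K$ is an absolute constant.*

The lower bound uses a positive-definite minorant, following Onsager and Fisher and Ruelle [14]. The upper bound uses the triangular monolayer seen in Ref. [8]. At strong coupling, therefore, no state of any size or shape is bound more than 16% more deeply per molecule than the infinite monolayer.

*Condensate fraction.*—Our main result is the following.

**Theorem 2.** *For every $U$ in the class (4) there is a $\kappa_0>0$ with the following property. Let $N\ge2$, $C\ge1$, $v(\mathbf e)\le\kappa_0$, and $E_N-E_{N-1}\le C$.*

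*(a) If $\kappa_z\ge\kappa>0$, then*

$$
f_c\le K\left(\frac1N+e^{-c\sqrt C}\right), \tag{6}
$$

*where $K,c>0$ depend only on $U$ and $\kappa$.*

*(b) In all cases, including $v=0$,*

$$
f_c\le K\left(\frac1{\sqrt N}+e^{-cC^{\alpha}}\right),\qquad \alpha=\frac1{326}, \tag{7}
$$

*where $K,c>0$ depend only on $U$.*

The conditions on the trap exclude strong compression. For Eq. (3) they hold automatically in free space. They also hold in the geometry of the self-bound gas of Ref. [5], $v=\kappa_zz^2$, because a molecule added far away costs only $(\kappa_zC/2)^{1/2}<C$. At each $N$ they remain true in a sufficiently weak transverse trap.

Part (a) keeps the trap stiffness fixed relative to the depth of the pair potential. Part (b) applies however the trap is scaled.

The mechanism is as follows. By Eq. (2), a condensate requires the same configuration $Y$ to be likely both with an extra molecule at $\mathbf r$ and with that molecule at a distant point $\mathbf r'$. At large $C$, the forces on almost every molecule nearly cancel. Removing the molecule at $\mathbf r$ destroys this balance for one of its neighbors, so one of the two configurations must lie in a tunneling region. This resembles the Franck–Condon suppression of polaron hopping, except that no reference lattice is needed.

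Three facts have to be established uniformly in $N$:

1. High local densities are rare, although the dipolar sum is not absolutely convergent.
2. Unbalanced forces are rare.
3. Almost every molecule exerts an appreciable force on some neighbor.

The first plays the role of Ruelle's superstability estimates [15]. The other two follow from a local form of Agmon's method [16].

*Momentum distribution.*—For molecules in a region $\Lambda$ of volume $|\Lambda|$, the definition of $N_0$ gives

$$
\tilde n_\Lambda(\mathbf k)=\int_\Lambda\!\int_\Lambda\frac{d\mathbf r\,d\mathbf r'}{(2\pi)^3}\,
e^{-i\mathbf k\cdot(\mathbf r-\mathbf r')}G_1(\mathbf r,\mathbf r')\le f_c\,\frac{N|\Lambda|}{(2\pi)^3}. \tag{8}
$$

The factor multiplying $f_c$ is the peak height of a pure condensate filling $\Lambda$ uniformly. Relative to that height, the narrow component of the bimodal distribution predicted in Ref. [5] is bounded by Eqs. (6) and (7).

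*Conclusion.*—Within the effective pair-potential model, MSPMs are stable at every size, and their ground-state condensate is suppressed beyond all orders in $1/C$. No description based on an order-one condensate fraction can hold for large systems at strong coupling, whatever their spatial structure.

The bounds on $f_c$ are asymptotic. We have not evaluated $K$ and $c$, so they give no numerical value at present experimental couplings, and we have not optimized $\alpha$. Whether $f_c$ vanishes exactly as $N\to\infty$ above a finite coupling remains open.

---

# Supplemental Material

Section S1 proves Theorem 1. Section S2 collects properties of the potential and the ground state. Sections S3 and S4 establish the three facts listed in the main text, and Sec. S5 derives Theorem 2 from them.

Throughout, $K$ and $c$ are positive constants that may change from line to line. They depend only on $U$, and also on $\kappa$ where $\kappa_z\ge\kappa$ is assumed. Probabilities $P$ and averages $\langle\cdot\rangle$ refer to $|\Psi|^2$, and $\rho^2=x^2+y^2$.

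We use the standard fact that $E_N$ is also the bottom of the spectrum without Bose symmetry [17]. Trial states therefore need not be symmetric.

## S1. Stability and binding energy

For $\beta>0$ define

$$
\varphi(\mathbf r)=-(\partial_x^2+\partial_y^2)\frac{\operatorname{erf}(\beta r)}{r}.
$$

Its Fourier transform is $4\pi(k_\perp^2/k^2)e^{-k^2/4\beta^2}\ge0$. Hence $\sum_{i,j}\varphi(\mathbf r_i-\mathbf r_j)\ge0$, that is,

$$
\sum_{i<j}\varphi(\mathbf r_i-\mathbf r_j)\ge-\frac N2\varphi(0)=-\frac{4\beta^3}{3\sqrt\pi}N. \tag{S1}
$$

Put $h(r)=\operatorname{erfc}(\beta r)+2\beta r\,e^{-\beta^2r^2}/\sqrt\pi>0$. For the potential (3), differentiation gives

$$
U-\varphi=\frac{2h\cos^2\theta}{r^3}+\frac{\sin^2\theta}{r^6}\left[1+\cos^2\theta-r^3(h-rh')\right].
$$

With $t=\beta^2r^2$ and $\operatorname{erfc}x\le e^{-x^2}/(\sqrt\pi x)$, we find

$$
\sqrt\pi\,\beta^3r^3(h-rh')\le(t+2t^2+4t^3)e^{-t}<6.47 .
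$$

For the last step, the derivative is $(1+3t+10t^2-4t^3)e^{-t}$. Its only positive zero lies in $(2.79,2.80)$, where the function is below $6.464$.

The choice $\beta^3=6.47/\sqrt\pi$ therefore makes $U\ge\varphi$. Since $4(6.47)/(3\pi)<2.75$, Eq. (S1) gives the lower bound.

For $v=0$, placing clusters far apart shows that $E_N$ is subadditive, so $E_N/N$ converges. A triangular lattice of spacing $\ell$ in the $xy$ plane has interaction energy $\frac C2(\zeta_6\ell^{-6}-\zeta_3\ell^{-3})$ per site. Here $\zeta_3=11.034\ldots$ and $\zeta_6=6.375\ldots$ are the lattice sums of $r^{-3}$ and $r^{-6}$ at unit spacing. At $\ell^3=2\zeta_6/\zeta_3$ this energy equals $-C\zeta_3^2/(8\zeta_6)<-2.38C$.

On each site of a large patch, place a smooth even orbital supported within radius $C^{-1/4}/4$. The kinetic energy and the shift in potential energy are each at most $K\sqrt C$ per molecule. The boundary contributes $o(N)$, because $r^{-3}$ is summable in the plane. This proves Theorem 1. ∎

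## S2. Properties of the potential and the ground state

### A. The potential

Define

$$
q(\mathbf r)=\frac{r^{-3}+\rho^2r^{-6}}{1+r},\qquad \tilde D(\mathbf r)=\frac{D(\mathbf n)}{r^3}\,\mathbf 1_{r>1}.
$$

We need four properties of $U$.

**(U1)** $U\ge cq+\tilde D-K(1+r)^{-4}$.

Only small $r$ needs comment. Away from the zeros of $S$ we have $U\ge cr^{-6}$. If $S(\hat{\mathbf z})=0$, then $U\ge cr^{-3}+s_0\rho^2r^{-8}$ in a cone around the axis. Both expressions dominate $cq$.

**(U2)** $|\nabla^kU|\le K(r^{-3-k}+r^{-6-k})$ for $k=0,1,2$.

This follows from Eq. (4).

**(U3)** There is an $r_1\ge1$ such that $|\nabla U|\ge cr^{-7}$ for $r\ge r_1$.

The dipolar term has a gradient of magnitude at least $2|\mathsf D\mathbf n|r^{-4}$. This dominates the gradient of the core unless $|\mathsf D\mathbf n|\le Kr^{-3}$. In that case $\mathbf n$ is within $Kr^{-3}$ of the kernel of $\mathsf D$, so $|D(\mathbf n)|\le Kr^{-6}$. Our assumptions make $S$ positive on that kernel, and thus $\partial_rU=-6Sr^{-7}+O(r^{-10})\le-cr^{-7}$.

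**(U4)** There are $u_0>0$ and $\mathbf b=b\,\mathbf e$, with $b\ge10r_1$, such that $U\le-u_0$ within distance $4r_1$ of $\pm\mathbf b$.

It suffices to take $b$ large. We set $\kappa_0=u_0/(4b^2)$, so that $v(\mathbf b)\le u_0/4$.

### B. The ground state

For a real, bounded, Lipschitz function $g(X)$, integration by parts gives

$$
\langle g\Psi|H-E_N|g\Psi\rangle=\tfrac12\langle|\nabla g|^2\rangle. \tag{S2}
$$

Let $W=v(\mathbf r_1)+\sum_{j>1}U(\mathbf r_1-\mathbf r_j)$. Dropping the kinetic energy of molecule 1 gives $H\ge E_{N-1}+CW$. Since $E_N-E_{N-1}\le C$,

$$
C\langle g^2(W-1)\rangle\le\tfrac12\langle|\nabla g|^2\rangle. \tag{S3}
$$

If some directions are untrapped, we subtract their center-of-mass kinetic energy from $H$. This changes neither $E_N$ nor the operator inequality just used. Every function $g$ to which we apply Eqs. (S2) and (S3) is invariant under the corresponding translations.

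Put $\operatorname{dist}(X,X')=\max_i|\mathbf r_i-\mathbf r_i'|$, and let $A^d$ denote the open $d$-neighborhood of a set $A$.

**Lemma 1.** *Let $A$ be invariant under the untrapped translations. Suppose a fixed $\xi\in\mathbb R^{3N}$ satisfies $\mathcal V(X+\xi)\le\mathcal V(X)-\eta$ almost everywhere on $A^d$, with $\eta>0$. Then*

$$
P(A)\le6\,e^{-2d\sqrt{C\eta}}\,P(A^d).
$$

*Proof.* Let $k=\sqrt{C\eta}$ and $g=\sinh[k(d-\operatorname{dist}(X,A))_+]$. Then $|\nabla g|^2\le k^2(g^2+\mathbf 1_{A^d})$.

Translating $g\Psi$ by $\xi$ preserves its kinetic energy and lowers its potential energy by at least $C\eta\langle g^2\rangle$. The variational principle and Eq. (S2) give

$$
C\eta\langle g^2\rangle\le\tfrac12C\eta\left[\langle g^2\rangle+P(A^d)\right].
$$

Thus $\sinh^2(kd)\,P(A)\le\langle g^2\rangle\le P(A^d)$. Combine this with $P(A)\le P(A^d)$ and $\min(1,\sinh^{-2}x)\le6e^{-2x}$. ∎

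## S3. Local density

We measure the crowding of molecule $i$ by

$$
Q_i=1+v(\mathbf r_i)+\sum_{j\ne i}q(\mathbf r_i-\mathbf r_j).
$$

**Lemma 2.** *For $L\ge1$, a unit cube contains at most $KL^{8/9}$ molecules with $Q_i\le L$.*

*Proof.* Cover the cube by at most $KL^{15/18}$ cubes of side $\ell=cL^{-5/18}$. Consider two such molecules in one small cube. The bound $q\le L$ forces their separation to satisfy $r\ge t:=(2L)^{-1/3}$. For small $c$ it also forces $\rho\le(2L)^{1/2}r^3\le t/2$.

Their heights therefore differ by at least $t/2$. A small cube holds at most $1+2\ell/t\le KL^{1/18}$ of these molecules. ∎

We will use two counting bounds, valid for any radius $\ell\ge1$:

- A ball of radius $\ell$ contains at most $KL\ell^3$ molecules with $Q_i\le L$, by Lemma 2.
- Each such molecule has at most $KL\ell^4$ others within distance $\ell$, because $q\ge c\ell^{-4}$ there.

**Lemma 3.** *For $1\le L\le C$,*

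$$
P(Q_1>L)\le Ke^{-cL^{1/9}}. \tag{S4}
$$

*If $\kappa_z\ge\kappa$, there is an $L_0\ge1$, depending only on $U$ and $\kappa$, such that*

$$
P(Q_1>L_0)\le Ke^{-c\sqrt C}. \tag{S5}
$$

*Proof.* Define

$$
\Phi_i=\Big|\sum_{j\ne i}\tilde D(\mathbf r_i-\mathbf r_j)\Big|+\sum_{j=1}^N(1+|\mathbf r_i-\mathbf r_j|)^{-4}.
$$

Then $1\le\Phi_i\le KN$, and (U1) gives $W-1\ge cQ_1-K\Phi_1$. We write $\|f\|_s=\langle|f|^s\rangle^{1/s}$.

*Step 1: crowding is bounded by the field.* Since $2\rho r^{-6}\le r^{-3/2}(r^{-3}+\rho^2r^{-6})$, we have $|\nabla q|\le Kq(1+r^{-3/2})$. Every distance $r$ from molecule 1 satisfies $r^{-3}\le2Q_1$. Hence $|\nabla Q_1|\le KQ_1^{3/2}$.

For $s\ge2$ and $T>1$, take $g=\min(Q_1,T)^{(s-1)/2}$. Then $|\nabla g|^2\le Ks^2g^2Q_1$, and Eq. (S3) becomes

$$
(c-Ks^2/C)\langle g^2Q_1\rangle\le K\langle g^2\Phi_1\rangle .
$$

All terms are finite, because $\Psi$ has finite potential energy. For $s\le c_1\sqrt C$ with $c_1$ small, the coefficient on the left is at least $c/2$. Hölder's inequality and the limit $T\to\infty$ give

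$$
\|Q_1\|_s\le K\|\Phi_1\|_s<\infty,\qquad 2\le s\le c_1\sqrt C. \tag{S6}
$$

*Step 2: the field is bounded by the occupations.* Fix a configuration. Let $n_a$ be the number of molecules in the unit cube labeled by $a\in\mathbb Z^3$, and let $n(\mathbf y)=n_a$ on that cube. For $\mathbf r_i$ and $\mathbf y$ in cube $a$,

$$
\Phi_i\le|(\tilde D*n)(\mathbf y)|+K\sum_{a'}\frac{n_{a'}}{(1+|a-a'|)^4}.
$$

This holds because $\tilde D$ is bounded and $|\nabla\tilde D|\le Kr^{-4}$ for $r>1$.

The function $D$ is smooth and has zero spherical mean. The Calderón–Zygmund theorem for truncated kernels [18] then states that $\|\tilde D*f\|_{L^s}\le Ks\|f\|_{L^s}$ for $2\le s<\infty$. The second kernel above is summable.

So the sequence $\Phi_a=\max_{i\in a}\Phi_i$, set to zero on empty cubes, satisfies $\|\Phi_a\|_{\ell^{s+1}}\le Ks\|n_a\|_{\ell^{s+1}}$. By Hölder's inequality,

$$
\sum_i\Phi_i^s\le\sum_an_a\Phi_a^s\le(Ks)^s\sum_an_a^{s+1}. \tag{S7}
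$$

*Step 3: closing the estimate.* Apply Lemma 2 with $L$ equal to the median of the $Q_i$ in a cube. At least half of the molecules in cube $a$ then satisfy

$$
n_a\le KQ_i^{8/9}. \tag{S8}
$$

Hence $\sum_i\Phi_i^s\le(Ks)^s\sum_iQ_i^{8s/9}$. Averaging, and using permutation symmetry and Eq. (S6), we obtain $\|Q_1\|_s\le Ks\|Q_1\|_s^{8/9}$. Thus $\|Q_1\|_s\le Ks^9$.

Markov's inequality with $s=cL^{1/9}$ gives Eq. (S4). If this $s$ is less than 2, the claim holds by enlarging $K$.

*Step 4: the axial trap.* Here the factor $s$ in Eq. (S7) can be removed. Set

$$
k_{aa'}=(1+|a-a'|)^{-3},\qquad w_a=(1+|a_z|)^{-1/9},\qquad \tilde n_a=n_a/w_a .
$$

Summing first over the horizontal indices gives, uniformly in $a$,

$$
\sum_{a'}k_{aa'}w_{a'}\le K\sum_{l\in\mathbb Z}(1+|a_z-l|)^{-1}(1+|l|)^{-1/9}\le K .
$$

For $i\in a$ we have $\Phi_i\le K\sum_{a'}k_{aa'}w_{a'}\tilde n_{a'}$. Jensen's inequality and $\tilde n_a\tilde n_{a'}^s\le\tilde n_a^{s+1}+\tilde n_{a'}^{s+1}$ then yield

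$$
\sum_i\Phi_i^s\le K^s\sum_{a,a'}w_ak_{aa'}w_{a'}\,\tilde n_a\tilde n_{a'}^s\le K^s\sum_an_a\tilde n_a^s .
$$

Because $Q_i\ge1+\kappa z_i^2$, we have $1/w_a\le KQ_i^{1/18}$. By Eq. (S8), at least half of the molecules in each cube satisfy $\tilde n_a\le KQ_i^{17/18}$.

As in Step 3, it follows that $\|Q_1\|_s\le K\|Q_1\|_s^{17/18}$, so $\|Q_1\|_s\le K$. Markov's inequality with $s=c_1\sqrt C$ proves Eq. (S5). The case $s<2$ is again trivial. ∎

## S4. Force balance and isolated clusters

Fix $L\ge1$ and set

$$
R=K_1L,\qquad \delta=cR^{-7}\le1,\qquad p=P(Q_1>L)+e^{-c\sqrt C\,L^{-18}} .
$$

The large constant $K_1$ is chosen in Lemma 5, and the constants $c$ are sufficiently small. By (U3),

$$
|\nabla U|\ge\delta\quad\text{for } r_1\le r\le R. \tag{S9}
$$

Let $\mathbf F_i=-\nabla_i\mathcal V$. We call molecule $i$ *strained* if $|\mathbf F_i|\ge\delta/4$.

**Lemma 4.** *The probability that molecule 1 is strained is at most $Kp$.*

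*Proof.* A strained molecule has $\mathbf F_1\cdot\mathbf u\ge\delta/8$ for one of the six coordinate directions $\mathbf u$. Let $A=\{Q_1\le L,\ \mathbf F_1\cdot\mathbf u\ge\delta/8\}$.

On $A$, every distance from molecule 1 is at least $(2L)^{-1/3}$. By (U2), $\sum_j|\nabla^2U(\mathbf r_1-\mathbf r_j)|\le KL^{8/3}$.

Put $d=c\delta L^{-8/3}$. Moving each molecule by at most $2d$ changes these distances by less than half, and it changes $\mathbf F_1$ by at most $\delta/16$. Throughout $A^d$, shifting molecule 1 by $d\mathbf u$ therefore lowers $\mathcal V$ by at least $\delta d/16$. Lemma 1 gives

$$
P(A)\le6e^{-c\sqrt C\,\delta^2L^{-4}}\le Kp .
$$

Sum over $\mathbf u$ and add $P(Q_1>L)$. ∎

We call molecule $i$ *loose* if $Q_i\le L$ and no molecule lies at a distance in $[r_1,R]$ from it. Its cluster is $I_i=\{j:|\mathbf r_j-\mathbf r_i|<r_1\}$, which has at most $KL$ members.

**Lemma 5.** *The number $n_{\rm lo}$ of loose molecules satisfies $\langle n_{\rm lo}\rangle\le KL^2+KN\sqrt{Lp}$.*

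*Proof.* Let $\mathcal E$ be the event that molecules 1 and 2 are both loose, are more than $R$ apart, and have clusters of equal size. We first show that $P(\mathcal E)\le Kp$.

*Step 1: merging the clusters lowers the energy.* Take a configuration in $\mathcal E$ with cluster size $m$. Let $\bar{\mathbf r}_1$ and $\bar{\mathbf r}_2$ be the centers of mass of the two clusters. The offsets $\mathbf y_j$ of the members from their center have length less than $2r_1$. Define

$$
\Theta(\mathbf y)=v(\mathbf y)+\sum_{l\notin I_1\cup I_2}U(\mathbf y-\mathbf r_l).
$$

For $a=1,2$, all molecules in this sum are farther than $R$ from $\mathbf r_a$, and $\sum_l|\mathbf r_a-\mathbf r_l|^{-4}\le2L$. Take $K_1\ge10(b+r_1)$. Within distance $R/2$ of $\mathbf r_a$, the sum over $l$ then has gradient at most $KL$ and Hessian at most $KL/R$. Hence, for $|\mathbf y|\le b+2r_1$,

$$
\Theta(\bar{\mathbf r}_a+\mathbf y)=\Theta(\bar{\mathbf r}_a)+\mathbf y\cdot\nabla\Theta(\bar{\mathbf r}_a)+v(\mathbf y)+O(L/R).
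$$

Translate cluster 2 rigidly so that its center is at $\bar{\mathbf r}_1\pm\mathbf b$. Its internal energy is unchanged. By (U4), the interaction between the two clusters becomes at most $-u_0m^2$. Before the move its magnitude was at most $Km^2/R^3$. Since $\sum_{j\in I_2}\mathbf y_j=0$, the change in $\mathcal V$ is at most

$$
m\left[\Theta(\bar{\mathbf r}_1)-\Theta(\bar{\mathbf r}_2)\pm\mathbf b\cdot\nabla\Theta(\bar{\mathbf r}_1)+v(\mathbf b)+\frac{KL}R\right]-u_0m^2+\frac{Km^2}{R^3}.
$$

Average this over the two signs and over the two analogous moves of cluster 1. All terms containing $\Theta$ cancel. We have $v(\mathbf b)\le u_0/4$, so for large $K_1$ at least one of the four moves lowers $\mathcal V$ by $u_0m^2/2$ or more.

*Step 2: the gain is robust.* The energy change involves only the trap and the interactions between moved and unmoved molecules. For each moved molecule, the gradients of these terms sum in magnitude to at most $KL$, both before and after the move.

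Let $d=c/L$. Round the translation vector to a point $\boldsymbol\zeta\in d\,\mathbb Z^3$, and displace each molecule by less than $d$. The energy change is altered by at most $KmLd\le u_0m^2/4$, so the gain remains at least $u_0/4$.

Cover $\mathcal E$ by sets $A_{I,\boldsymbol\zeta}$, labeled by the set $I$ of moved molecules and the rounded vector of a successful move. Lemma 1 applies to each of them with $\eta=u_0/4$.

A given configuration belongs to at most $K$ of the neighborhoods $A^d_{I,\boldsymbol\zeta}$. Indeed, $I$ must be the set of molecules within $2r_1$ of $\mathbf r_1$, or the corresponding set for $\mathbf r_2$. Also, $\boldsymbol\zeta$ must lie within $Kd$ of one of the four vectors $\pm(\bar{\mathbf r}_1-\bar{\mathbf r}_2)\pm\mathbf b$. Summing over the cover gives

$$
P(\mathcal E)\le Ke^{-c\sqrt C/L}\le Kp .
$$

*Step 3: counting.* Let $\nu_m$ be the number of loose molecules with cluster size $m$. A loose molecule has only its own cluster within distance $R$. Therefore

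$$
\sum_m\langle\nu_m^2\rangle\le N^2P(\mathcal E)+KL\langle n_{\rm lo}\rangle .
$$

At most $KL$ values of $m$ occur. The Cauchy–Schwarz inequality gives $\langle n_{\rm lo}\rangle^2\le KLN^2p+KL^2\langle n_{\rm lo}\rangle$, which implies the claim. ∎

## S5. First-order correlation function

Let $\mathcal G$ be the set of configurations in which $Q_1\le L$ and some unstrained molecule lies at a distance in $[r_1,R]$ from molecule 1.

Outside $\mathcal G$, molecule 1 has $Q_1>L$, or is loose, or has $Q_1\le L$ and lies within $R$ of a strained molecule. Each strained molecule accounts for at most $KLR^3\le KL^4$ molecules of the last kind. Lemmas 4 and 5, together with $p\le2$, give

$$
N\,P(\mathcal G^c)\le KL^2+KNL^4\sqrt p. \tag{S10}
$$

Define $\Gamma$ by Eq. (2) with $\Psi$ replaced by $\mathbf 1_{\mathcal G}\Psi$. Let $\lambda$ be its largest eigenvalue and $u$ a corresponding normalized eigenfunction. Splitting $\Psi=\mathbf 1_{\mathcal G}\Psi+\mathbf 1_{\mathcal G^c}\Psi$ gives

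$$
N_0\le2\lambda+2N\,P(\mathcal G^c). \tag{S11}
$$

We may assume $\lambda>0$. Put $\omega(\mathbf y)=\int_{|\mathbf r-\mathbf y|\le R}|u(\mathbf r)|^2d\mathbf r$. Since $\lambda|u(\mathbf r)|^2\le\Gamma(\mathbf r,\mathbf r)$, the first counting bound implies

$$
\lambda\,\omega(\mathbf y)\le N\,P(Q_1\le L,\ |\mathbf r_1-\mathbf y|\le R)\le KL^4. \tag{S12}
$$

Let $J(Y)$ be the set of molecules in $Y$ that feel a force of magnitude at least $3\delta/4$ when molecule 1 is deleted. If $(\mathbf r,Y)\in\mathcal G$, Eq. (S9) shows that the unstrained neighbor belongs to $J(Y)$. At fixed $Y$, the function $\mathbf 1_{\mathcal G}\Psi$ is thus supported within distance $R$ of the molecules in $J(Y)$.

The Cauchy–Schwarz inequality in $\mathbf r$ now gives

$$
\lambda=N\int dY\left|\int d\mathbf r\,u^*(\mathbf r)(\mathbf 1_{\mathcal G}\Psi)(\mathbf r,Y)\right|^2
\le N\Big\langle\mathbf 1_{\mathcal G}\sum_{j\in J(Y)}\omega(\mathbf r_j)\Big\rangle. \tag{S13}
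$$

By (U2), we can choose $R'$ with $R\le R'\le KL^{7/4}$ such that $|\nabla U|\le\delta/2$ for $r\ge R'$. Every $j\in J(Y)$ is then either within $R'$ of molecule 1 or strained in the full configuration. We bound these two contributions to Eq. (S13) separately.

*Molecules within $R'$.* By permutation symmetry, their contribution is at most

$$
\int d\mathbf r\,|u(\mathbf r)|^2\Big\langle\#\{(i,j):Q_i\le L,\ |\mathbf r_i-\mathbf r_j|\le R',\ |\mathbf r_j-\mathbf r|\le R\}\Big\rangle .
$$

Molecule $i$ lies within $2R'$ of $\mathbf r$. The counting bounds allow at most $KLR'^3$ choices of $i$, and at most $KLR'^4$ choices of $j$ for each. The contribution is at most $KL^2R'^7\le KL^{15}$.

*Strained molecules.* Their mean number is at most $KNp$ by Lemma 4. By Eq. (S12), they contribute at most $KN^2pL^4/\lambda$.

Together these give $\lambda\le KL^{15}+KN^2pL^4/\lambda$, and hence $\lambda\le KL^{15}+KNL^2\sqrt p$. With Eqs. (S10) and (S11), we obtain for every $L\ge1$

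$$
f_c\le\frac{KL^{15}}N+KL^4\left[P(Q_1>L)+e^{-c\sqrt C\,L^{-18}}\right]^{1/2}. \tag{S14}
$$

For part (a) of Theorem 2, take $L=L_0$ and use Eq. (S5). This gives Eq. (6).

For part (b), note that $1\le L\le C^{9/326}$ implies $\sqrt C\,L^{-18}\ge L^{1/9}$. Equations (S4) and (S14) then give

$$
f_c\le\frac{KL^{15}}N+Ke^{-cL^{1/9}}.
$$

Choose $L=\min(C^{9/326},N^{1/30})$. Since $e^{-cN^{1/270}}\le KN^{-1/2}$, Eq. (7) follows. ∎
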